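\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{\operatorname{H}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fh}{\mathfrak{h}}

\begin{document}

\title{Common Galois Splitting Fields with Prescribed Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/F$ be a purely inseparable extension of degree $p^n$ and let $G$ be any group of order $p^n$. We show that finitely many nonsplit central simple $F$-algebras that are split by $K$ have a common Galois splitting field with group $G$. More generally, whatever reduction of their indices is achieved by $K$ is achieved by a single $G$-extension. In particular, finitely many central division algebras containing $K$ have a common Galois subfield with group $G$, whether or not $K$ is maximal in them. We prove the same replacement theorem for Kato-Milne cohomology classes of all degrees, for reduced norms and for the cohomology of tori. When $p=2$ we prove it for torsors under arbitrary reductive groups. It fails for unipotent groups.
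\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Albert says that a central division algebra of degree $p^n$ over a field $F$ of characteristic $p$ is cyclic exactly when it has a simple purely inseparable maximal subfield \cite[Chapter VII]{Albert}. Hood \cite{Hood} showed that the subfield need not be simple, and Saltman \cite{Saltman} showed that such an algebra is a crossed product for every group of order $p^n$. These results concern one algebra at a time. For two algebras of degree $p$, a common inseparable splitting field of degree $p$ yields a common cyclic one, by Draxl \cite{Draxl} for $p=2$ and by Chapman \cite{Chapman} in general; see \cite{CM} for related statements in Kato-Milne cohomology. Chapman, Florence and McKinnie \cite[Theorem 4.7]{CFM} extended this to finitely many symbol algebras of degree $p^n$: if they are all split by a simple purely inseparable extension $K/F$ of degree $p^n$, then they are all split by a cyclic extension $L/F$ of degree $p^n$.

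Our main result, Theorem \ref{main}, strengthens the last theorem in four respects. The Galois group of $L/F$ can be \emph{any} prescribed group of order $p^n$. The extension $K/F$ need not be simple. The algebras are arbitrary and need not be split by $K$, the conclusion being that $\ind A_L$ divides $\ind A_K$ for each of them. Finally, the same field $L$ can be made to split any finite set of Kato-Milne classes that are split by $K$, of any degrees and exponents and not necessarily symbols. Reduced norms and the cohomology of tori are covered as well. As a consequence, finitely many central division algebras that contain $K$, as a maximal subfield or not, share Galois subfields with every group of order $[K:F]$ (Corollary \ref{subfields}).

For $p=2$ we go further and prove the theorem for torsors under all reductive groups and for Witt indices of quadratic forms (Theorem \ref{maintwo}). We end with an example showing that it cannot hold for all smooth connected affine groups.

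The proof borrows two ideas. The first is to change the right slot $b$ of a symbol by a high $p$-power, as in \cite{CFM}. We replace the recursion used there by an interpolation formula that is valid over any \'etale $F$-algebra (Proposition \ref{interpolation}). The second is to build a $p$-extension by central steps of degree $p$, which goes back to Witt \cite{Witt}. At each step one may change the Artin-Schreier equation only by an element of the base field, and the interpolation formula shows that this is enough to split the algebras that arise over the larger fields.

\section{Preliminaries}

All fields have characteristic $p>0$, and $\wp(x)=x^p-x$. For a field $k$ we write $k_\sep$ for a separable closure and $\Gamma_k$ for the absolute Galois group. The Artin-Schreier character of $c\in k$ is denoted by $\chi_c$, so that $c\mapsto\chi_c$ identifies $k/\wp(k)$ with $\HH^1(\Gamma_k,\mathbb{Z}/p)$. We have $\HH^2(\Gamma_k,N)=0$ for every discrete module $N$ killed by $p$ \cite[II.2.2]{Serre}. If $k'/k$ is purely inseparable, then $k'_\sep=k_\sep\otimes_k k'$, and we identify $\Gamma_{k'}$ with $\Gamma_k$. In particular $k/\wp(k)\cong k'/\wp(k')$, and every \'etale $k'$-algebra is of the form $E\otimes_k k'$ for an \'etale $k$-algebra $E$.

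The Brauer group of an \'etale $k$-algebra $E$ is the product of the Brauer groups of its factors. For $\alpha\in\Br(E)$ and a field extension $\ell/k$ we write $\alpha_\ell$ for the image of $\alpha$ in $\Br(E\otimes_k\ell)$, and we say that $\ell$ splits $\alpha$ if $\alpha_\ell=0$. For a Witt vector $\omega\in W_m(E)$ and $u\in E^\times$, let $[\omega,u)_{p^m}\in\Br(E)$ be the class of the symbol algebra, formed factor by factor. It is additive in $\omega$, multiplicative in $u$ and killed by $p^m$. Put $\omega^p=(\omega_1^p,\dots,\omega_m^p)$ and $\tau(z)=(z,0,\dots,0)$. Then
\begin{equation}\label{rules}
[\omega^p,u)_{p^m}=[\omega,u)_{p^m},\quad [\tau(u),u)_{p^m}=0,\quad [(0,\pi),u)_{p^m}=[\pi,u)_{p^{m-1}}
\end{equation}
for $\pi\in W_{m-1}(E)$.

\begin{thm}[{\cite[Chapter VII, Theorem 28]{Albert}}]\label{albert}
For $b\in k\setminus k^p$, the classes in $\Br(k)$ split by $k(\sqrt[p^m]{b})$ are exactly the classes $[\omega,b)_{p^m}$ with $\omega\in W_m(k)$.
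\end{thm}

For the Kato-Milne groups $\HH^{d+1}_{p^m}(k)$ we refer to \cite{Izhboldin} and \cite[Section 2]{CFM}. They are generated by the symbols $\omega\otimes b_1\otimes\dots\otimes b_d$ with $\omega\in W_m(k)$ and $b_i\in k^\times$. For $c\in k^\times$, the map $\xi\mapsto\xi\otimes c$ is a homomorphism $\HH^{d+1}_{p^m}(k)\to\HH^{d+2}_{p^m}(k)$. The map $\omega\otimes b\mapsto[\omega,b)_{p^m}$ identifies $\HH^2_{p^m}(k)$ with the $p^m$-torsion of $\Br(k)$.

There is a natural isomorphism $\HH^{d+1}_{p^m}(k)\cong\HH^1(\Gamma_k,\mathrm{K}^M_d(k_\sep)/p^m)$; see \cite{Kato} and \cite[Corollary 2.8]{BlochKato}. If $k'/k$ is purely inseparable of degree $p$, the norm $\mathrm{K}^M_d(k'_\sep)\to\mathrm{K}^M_d(k_\sep)$ therefore induces a corestriction, whose composite with the restriction is multiplication by $p$. Thus a class in $\HH^{d+1}_{p^m}(k)$ that is split by $k'$ is killed by $p$. We need two more facts.

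\begin{thm}[{\cite[Theorem 1]{Izhboldin}}]\label{izhboldin}
The natural map $\HH^{d+1}_p(k)\to\HH^{d+1}_{p^m}(k)$ is injective, and its image is the $p$-torsion subgroup.
\end{thm}

\begin{thm}[{\cite[Proposition 3.6]{Sobiech}}]\label{sobiech}
Let $d\geq1$ and $b\in k\setminus k^p$. Every class in $\HH^{d+1}_p(k)$ that is split by $k(\sqrt[p]{b})$ is a sum of symbols $a\otimes b\otimes c_2\otimes\dots\otimes c_d$ with $a\in k$ and $c_i\in k^\times$.
\end{thm}

Finally, let $T$ be a $k$-torus. Its cocharacter lattice is a quotient of a permutation lattice. Hence there is an exact sequence of $k$-tori
\begin{equation}\label{resolution}
1\longrightarrow T'\longrightarrow R_{E/k}\Gm\overset{\psi}{\longrightarrow} T\longrightarrow1
\end{equation}
with $E$ \'etale over $k$, in which $\psi$ is surjective on cocharacters and therefore on Lie algebras.

\section{Splitting Conditions}

A \emph{condition} over $F$ is a property of finite field extensions of $F$ that is inherited along $F$-embeddings. In this section we show that, along an inseparable extension of degree $p$, several conditions can be enforced by splitting a Brauer class over an \'etale algebra. This is all we shall use about them in Section \ref{sec:main}.

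\begin{defn}
Let $\cP$ be a condition over $F$, let $k/F$ be finite, and let $k'/k$ be purely inseparable of degree $p$. A \emph{control} for $\cP$ at $k'/k$ is a pair $(E,\alpha)$, with $E$ an \'etale $k$-algebra and $\alpha\in\Br(E)$, such that
\begin{itemize}
\item $\alpha_{k'}=0$, and
\item every finite separable field extension $\ell/k$ with $\alpha_\ell=0$ satisfies $\cP$.
\end{itemize}
We call $\cP$ \emph{controlled} if it has a control at every such $k'/k$ for which $k'$ satisfies $\cP$.
\end{defn}

In the proofs of this section, $k'/k$ denotes an extension as in the definition, with $k'$ satisfying the condition under consideration.

\begin{lem}\label{formal}
\
\begin{enumerate}
\item A conjunction of finitely many controlled conditions is controlled.
\item Let $F_1/F$ be finite separable and let $\cP_1$ be a controlled condition over $F_1$. Then ``every factor of $F_1\otimes_Fk$ satisfies $\cP_1$'' is a controlled condition on $k/F$.
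\end{enumerate}
\end{lem}

\begin{proof}
For (1), take the product of the \'etale algebras and the tuple of the classes. For (2), write $F_1\otimes_Fk=\prod k_i$. The factors of $F_1\otimes_Fk'$ are the fields $k_i'=k_i\otimes_kk'$, so $\cP_1$ has a control $(E_i,\alpha_i)$ at each $k_i'/k_i$. Since $E_i\otimes_k\ell=E_i\otimes_{k_i}(k_i\otimes_k\ell)$ for every $\ell/k$, the pair $(\prod E_i,(\alpha_i))$ is a control at $k'/k$.
\end{proof}

\begin{prop}\label{index}
For a central simple $F$-algebra $A$ and a positive integer $e$, the condition ``$\ind A_k$ divides $e$'' is controlled.
\end{prop}

\begin{proof}
The algebra $A_{k'}$ has a separable splitting field of degree $\ind A_{k'}$ over $k'$. Write it as $E\otimes_kk'$ with $E/k$ separable, and let $\alpha$ be the class of $A_E$. Then $\alpha_{k'}=0$. If $\alpha_\ell=0$, then every factor of $E\otimes_k\ell$ splits $A_\ell$. Thus $\ind A_\ell$ divides the degree over $\ell$ of each factor. It therefore divides the sum of these degrees, which is $\ind A_{k'}$.
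\end{proof}

\begin{prop}\label{katomilne}
For $d,m\geq1$ and $\xi\in\HH^{d+1}_{p^m}(F)$, the condition ``$\xi_k=0$'' is controlled.
\end{prop}

\begin{proof}
Write $k'=k(\sqrt[p]{b})$. Since $\xi_{k'}=0$, we have $p\xi_k=0$. By Theorem \ref{izhboldin}, applied to $k$ and to $k'$, the class $\xi_k$ lies in the kernel of $\HH^{d+1}_p(k)\to\HH^{d+1}_p(k')$. By Theorem \ref{sobiech},
$$\xi_k=\sum_{i=1}^Na_i\otimes b\otimes c_{i,2}\otimes\dots\otimes c_{i,d}.$$
Take $E=k^N$ and $\alpha=([a_i,b)_p)_i$, which is split by $k'$. If $\alpha_\ell=0$, then every $a_i\otimes b$ vanishes in $\HH^2_p(\ell)$, and so $\xi_\ell=0$.
\end{proof}

\begin{prop}\label{tori}
For an $F$-torus $T$ and $\eta\in\HH^i(F,T)$ with $i\in\{1,2\}$, the condition ``$\eta_k=0$'' is controlled.
\end{prop}

\begin{proof}
Choose a sequence \eqref{resolution} over $F$. By Hilbert's Theorem 90, the connecting map $\HH^1(k,T)\to\HH^2(k,T')$ is injective for all $k/F$. So we may assume $i=2$.

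For a $k$-torus $S$ with cocharacter lattice $X_*(S)$, put
$$U(S)=S(k'_\sep)/S(k_\sep)=X_*(S)\otimes\big((k'_\sep)^\times/k_\sep^\times\big).$$
This $\Gamma_k$-module is killed by $p$. There is an exact sequence, functorial in $S$,
$$\HH^1(\Gamma_k,U(S))\longrightarrow\HH^2(k,S)\longrightarrow\HH^2(k',S).$$
Take $\psi\colon P=R_{E/k}\Gm\to T_k$ as in \eqref{resolution}. The map $U(P)\to U(T_k)$ is surjective. Its kernel is killed by $p$, and so has trivial $\HH^2$. Hence $\HH^1(\Gamma_k,U(P))\to\HH^1(\Gamma_k,U(T_k))$ is surjective. It follows that $\eta_k=\psi_*(\alpha)$ for some $\alpha\in\HH^2(k,P)=\Br(E)$ with $\alpha_{k'}=0$. The pair $(E,\alpha)$ is a control.
\end{proof}

\begin{prop}\label{norms}
For a central simple $F$-algebra $B$ and $c\in F^\times$, the condition ``$c\in\Nrd(B_k^\times)$'' is controlled.
\end{prop}

\begin{proof}
Over $k'$, the variety of elements of reduced norm $c$ has a rational point, so it is isomorphic to $\SL_1(B_{k'})$. Since $k'$ is infinite, its rational points are Zariski dense \cite[18.3]{Borel}. Having a separable reduced characteristic polynomial defines a nonempty open subset of this variety. Thus $c=\Nrd(a)$ for some $a\in B_{k'}$ such that $k'[a]$ is \'etale of dimension $\deg B$. Then $c$ is the norm of $a$ from $k'[a]$ to $k'$, and every factor of $k'[a]$ splits $B$.

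Write $k'[a]=E_1\otimes_kk'$ with $E_1$ \'etale over $k$, and let $\alpha_1$ be the class of $B_{E_1}$. It is split by $k'$. The equation $N_{E_1/k}(x)=c$ defines a torsor under a $k$-torus, and this torsor has a $k'$-point. Proposition \ref{tori}, with base field $k$, gives a control $(E_2,\alpha_2)$ at $k'/k$ for the solvability of the equation. If $\ell$ splits $\alpha_1$ and $\alpha_2$, then $c$ is a product of norms from the factors of $E_1\otimes_k\ell$, and these factors split $B_\ell$. Norms from finite splitting fields are reduced norms \cite[Section 2.6]{GS}. So $(E_1\times E_2,(\alpha_1,\alpha_2))$ is a control.
\end{proof}

\section{Common Galois Splitting Fields}\label{sec:main}

We first show that, for a suitable choice of the right slot, the left slot of a symbol over an \'etale $F$-algebra can be moved into $F$.

\begin{prop}\label{interpolation}
Let $b\in F\setminus F^p$, let $m\geq1$, and let $E=F[r]$ be an \'etale $F$-algebra generated by one element. Let $q$ and $Q$ be powers of $p$ with $q\geq\max(p,\dim_FE)$ and $Q\geq qp^{m-1}$, and put $u=b-r^Q$. Then $u\in E^\times$, and the classes in $\Br(E)$ split by $F(\sqrt[p^m]{b})$ are exactly the classes $[\omega,u)_{p^m}$ with $\omega\in W_m(F)$.
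\end{prop}

\begin{proof}
The factors of $E$ are separable over $F$, so $b$ is not a $p$th power in any of them. Hence neither is $u$, and in particular $u\in E^\times$. Since $p^m$ divides $Q$, the $p^m$th roots of $u$ and of $b$ generate the same extension of each factor. By Theorem \ref{albert}, the classes in question are the $[\omega,u)_{p^m}$ with $\omega\in W_m(E)$.

We claim that
\begin{equation}\label{vanish}
[\tau(z^Qu^i),u)_{p^\mu}=0\qquad\text{for } z\in E,\ 0<i<q,\ 1\leq\mu\leq m.
\end{equation}
We may work in one factor of $E$ and assume $z\neq0$. Write $i=p^si'$ with $i'$ prime to $p$. Then $p^{s+1}\leq q$, so $p^{s+m}$ divides $Q$. Hence $z^Qu^i=v^{p^s}$, where $v=w^{p^m}u^{i'}$ and $w=z^{Q/p^{s+m}}$. By \eqref{rules}, the class in \eqref{vanish} equals $[\tau(v),u)_{p^\mu}$, and
$$i'\,[\tau(v),u)_{p^\mu}=[\tau(v),u^{i'})_{p^\mu}=[\tau(v),v)_{p^\mu}=0.$$
This proves the claim.

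We now show by induction on $\mu\leq m$ that for every $\omega\in W_\mu(E)$ there is $\omega'\in W_\mu(F)$ with $[\omega,u)_{p^\mu}=[\omega',u)_{p^\mu}$. The case $\mu=0$ is trivial. For $\mu\geq1$, write the first coordinate of $\omega$ as $\omega_1=\sum_{j=0}^{q-1}x_jr^j$ with $x_j\in F$, and put
$$f=\sum_{j=0}^{q-1}x_j^Qb^j\in F.$$
Substituting $b=u+r^Q$ gives
$$f=\omega_1^Q+\sum_{i=1}^{q-1}z_i^Qu^i,\qquad\text{where } z_i=\sum_{j=i}^{q-1}\binom{j}{i}x_jr^{j-i}.$$
Thus the Witt vector $\omega^Q+\sum_{i=1}^{q-1}\tau(z_i^Qu^i)-\tau(f)$ has the form $(0,\pi)$ with $\pi\in W_{\mu-1}(E)$. By \eqref{rules} and \eqref{vanish},
$$[\omega,u)_{p^\mu}=[\tau(f),u)_{p^\mu}+[\pi,u)_{p^{\mu-1}}.$$
By induction, $\pi$ can be replaced by some $\pi'\in W_{\mu-1}(F)$. Take $\omega'=\tau(f)+(0,\pi')$.
\end{proof}

\begin{rem}
Let $t\geq1$, $E=F^{t+1}$ and $r=(r_0,\dots,r_t)$ with the $r_i$ distinct. Proposition \ref{interpolation} says that algebras $A_0,\dots,A_t$ of degree $p^m$ split by $F(\sqrt[p^m]{b})$ have presentations $[\omega,b-r_i^Q)_{p^m}$ with a common $\omega$, for every power $Q\geq(t+1)p^{m-1}$ of $p$. The case where $r_0=0$, the elements $r_1,\dots,r_t$ are $\mathbb{F}_p$-independent and $Q=p^{m+t-1}$ is \cite[Theorem 4.7]{CFM}. In what follows we need only $m=1$, but we need arbitrary $E$.
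\end{rem}

\begin{lem}\label{shift}
Let $b\in F\setminus F^p$, let $E$ be an \'etale $F$-algebra, let $c\in E$, and let $\alpha\in\Br(E)$ be a nonzero class split by $F(\sqrt[p]{b})$. Then there are infinitely many $f\in F$, pairwise incongruent modulo $\wp(F)$, such that $\alpha$ vanishes over $E[X]/(X^p-X-c-f)$. In particular, $F/\wp(F)$ is infinite.
\end{lem}

\begin{proof}
Let $N\geq1$. The field $F$ is imperfect and so infinite. Hence the \'etale algebra $E^{N+1}$ is generated by one element. Proposition \ref{interpolation} with $m=1$ gives a unit $u=(u_0,\dots,u_N)$ of $E^{N+1}$. Note that $[c,u_0)_p$ is split by $F(\sqrt[p]{b})$, because $u_0$ becomes a $p$th power. So for each $(e_1,\dots,e_N)\in\{0,1\}^N$ there is $f\in F$ with
$$[f,u_0)_p=\alpha-[c,u_0)_p\qquad\text{and}\qquad[f,u_i)_p=e_i\alpha\quad(1\leq i\leq N).$$
The first equality says that $\alpha=[c+f,u_0)_p$, so $f$ has the required property. The others show that the $2^N$ elements obtained in this way are pairwise incongruent modulo $\wp(F)$. Since $N$ is arbitrary, the lemma follows.
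\end{proof}

\begin{thm}\label{general}
Let $\cP$ be a controlled condition over $F$ that is satisfied by a purely inseparable extension $K/F$ of degree $p^n$.
\begin{enumerate}
\item If $F/\wp(F)$ is finite, then $F$ satisfies $\cP$.
\item If $F/\wp(F)$ is infinite, then for every group $G$ of order $p^n$ and every finite separable extension $M/F$ there is a Galois field extension $L/F$ with group $G$ that satisfies $\cP$ and is linearly disjoint from $M$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose a tower $F=K_0\subset K_1\subset\dots\subset K_n=K$ with steps of degree $p$. All these fields have the same absolute Galois group $\Gamma$, and $K_i/\wp(K_i)\cong F/\wp(F)$.

(1) Suppose that $K_i$ satisfies $\cP$ with $i\geq1$, and let $(E,\alpha)$ be a control at $K_i/K_{i-1}$. Lemma \ref{shift} over $K_{i-1}$ forces $\alpha=0$, so $K_{i-1}$ satisfies $\cP$. We conclude by descending induction.

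(2) Choose surjections $G=G_n\to G_{n-1}\to\dots\to G_0=1$ whose kernels are central of order $p$. For $0\leq j\leq n$ we construct a continuous homomorphism $\rho_j\colon\Gamma\to G_j$ such that
$$\rho_j(\Gamma_M)=G_j\qquad\text{and}\qquad L_jK_{n-j}\text{ satisfies }\cP,$$
where $L_j\subset F_\sep$ is the fixed field of $\ker\rho_j$. The trivial homomorphism serves as $\rho_0$, and $L=L_n$ will be the required field.

Suppose $\rho_j$ is given and $j<n$. Put
$$F_0=K_{n-j-1},\qquad k=L_jF_0,\qquad k'=L_jK_{n-j},$$
and write $K_{n-j}=F_0(\sqrt[p]{b})$. Then $k/F_0$ is separable, $\Gamma_k=\ker\rho_j$, and $k'=k\otimes_{F_0}K_{n-j}$ is purely inseparable of degree $p$ over $k$. Let $(E,\alpha)$ be a control at $k'/k$. The algebra $E$ is \'etale over $F_0$, and $\alpha$ vanishes over $E\otimes_kk'=E\otimes_{F_0}F_0(\sqrt[p]{b})$.

Identify the kernel of $G_{j+1}\to G_j$ with $\mathbb{Z}/p$. Since $\HH^2(\Gamma,\mathbb{Z}/p)=0$, the map $\rho_j$ lifts to a continuous homomorphism $\rho\colon\Gamma\to G_{j+1}$. The restriction of $\rho$ to $\Gamma_k$ takes values in $\mathbb{Z}/p$, so it equals $\chi_c$ for some $c\in k$. As $\mathbb{Z}/p$ is central, for each $f\in F_0$ the product $\rho\chi_f$ is another homomorphism lifting $\rho_j$. Its restriction to $\Gamma_k$ is $\chi_{c+f}$. Its kernel lies in $\Gamma_k$, and is therefore the absolute Galois group of
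$$\ell_f=k(\wp^{-1}(c+f)).$$

For infinitely many classes $f\in F_0/\wp(F_0)$, the class $\alpha$ vanishes over $E[X]/(X^p-X-c-f)$. This follows from Lemma \ref{shift} over $F_0$ if $\alpha\neq0$, and from the hypothesis on $F/\wp(F)$ if $\alpha=0$. For such $f$, the class $\alpha$ also vanishes over the quotient $E\otimes_k\ell_f$ of this algebra, and so $\ell_f$ satisfies $\cP$. Distinct classes $f$ give distinct lifts $\rho\chi_f$.

Only finitely many lifts $\rho'$ of $\rho_j$ have $\rho'(\Gamma_M)\neq G_{j+1}$. Indeed, in that case $\rho'(\Gamma_M)$ maps isomorphically onto $G_j$. So on $\Gamma_M$ the map $\rho'$ is the composite of $\rho_j$ with one of the finitely many sections of $G_{j+1}\to G_j$. Moreover, $\rho'$ is determined by its restriction to $\Gamma_M$ and its values on a finite set of coset representatives.

We can therefore choose $f$ such that $\ell_f$ satisfies $\cP$ and $\rho_{j+1}=\rho\chi_f$ maps $\Gamma_M$ onto $G_{j+1}$. Then $L_{j+1}K_{n-j-1}=\ell_f$, which completes the induction.
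\end{proof}

\begin{thm}\label{main}
Let $K/F$ be a purely inseparable extension of degree $p^n$. Suppose we are given finitely many objects of each of the following kinds:
\begin{itemize}
\item[a.] central simple $F$-algebras $A$;
\item[b.] classes $\xi\in\HH^{d+1}_{p^m}(F)$ with $\xi_K=0$, where $d,m\geq1$ may depend on $\xi$;
\item[c.] classes $\eta\in\HH^i(F,T)$ with $\eta_K=0$, where the $F$-torus $T$ and $i\in\{1,2\}$ may depend on $\eta$;
\item[d.] pairs $(B,c)$ of a central simple $F$-algebra $B$ and an element $c\in F^\times\cap\Nrd(B_K^\times)$.
\end{itemize}
Say that an extension $L/F$ \emph{replaces} $K$ if, for all the given objects,
$$\ind A_L\mid\ind A_K,\qquad\xi_L=0,\qquad\eta_L=0,\qquad c\in\Nrd(B_L^\times).$$
If $F/\wp(F)$ is finite, then $F$ itself replaces $K$. Otherwise, for every group $G$ of order $p^n$, there is a Galois field extension $L/F$ with group $G$ that replaces $K$. It can be chosen linearly disjoint from any given finite separable extension of $F$.
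\end{thm}

\begin{proof}
Replacing $K$ is a condition over $F$, and $K$ satisfies it. It is controlled by Propositions \ref{index}--\ref{norms} and Lemma \ref{formal}(1). Apply Theorem \ref{general}.
\end{proof}

\begin{cor}\label{splitting}
Let $A_0,\dots,A_t$ be central simple $F$-algebras, not all split.
\begin{enumerate}
\item If they have a common purely inseparable splitting field of degree $p^n$, then every group of order $p^n$ is the Galois group of a common splitting field.
\item If they are symbol algebras of degrees $p^{m_0},\dots,p^{m_t}$, then every group of order $p^{m_0+\dots+m_t}$ is the Galois group of a common splitting field.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), the field $F$ does not replace the given splitting field, so the second case of Theorem \ref{main} applies. In (2), let $b_i$ be the right slot of $A_i$. The compositum of the fields $F(\sqrt[p^{m_i}]{b_i})$ splits all the $A_i$, and its degree divides $p^{m_0+\dots+m_t}$. It differs from $F$, so $F$ and all its finite extensions are imperfect. We can therefore enlarge it to a purely inseparable extension of degree exactly $p^{m_0+\dots+m_t}$ and apply (1).
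\end{proof}

\begin{cor}\label{subfields}
Let $D_0,\dots,D_t$ be central division $F$-algebras, each containing a copy of the purely inseparable extension $K/F$. Then for every group $G$ of order $[K:F]$ there is a Galois field extension of $F$ with group $G$ that embeds in all the $D_i$.
\end{cor}

\begin{proof}
A finite field extension $N/F$ embeds in a central division algebra $D$ if and only if $[N:F]\cdot\ind D_N$ divides $\deg D$. Indeed, an embedding exists exactly when $N\otimes_FD^{\mathrm{op}}$ has a module of $F$-dimension $(\deg D)^2$, and the simple module has $F$-dimension $[N:F]\cdot\deg D\cdot\ind D_N$.

We may assume $K\neq F$. Then $\ind(D_0)_K<\ind D_0$, so the second case of Theorem \ref{main} applies. It gives a Galois extension $L/F$ with group $G$ such that $\ind(D_i)_L$ divides $\ind(D_i)_K$ for all $i$. Since $[L:F]=[K:F]$, the field $L$ embeds in every $D_i$.
\end{proof}

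\begin{cor}
Suppose $[F:F^p]=p^r$ and $1\leq d\leq r$. For any nonzero finite subgroup of $\HH^{d+1}_p(F)$, every group of order $p^{r-d+1}$ is the Galois group of a field extension that splits this subgroup.
\end{cor}

\begin{proof}
Let $b_1,\dots,b_r$ be a $p$-basis of $F$. The group $\HH^{d+1}_p(F)$ is a quotient of $\Omega^d_F$, so it is generated by the symbols $a\otimes b_{i_1}\otimes\dots\otimes b_{i_d}$ with $i_1<\dots<i_d$. Here $i_1\leq r-d+1$, so the whole group is split by $F(\sqrt[p]{b_1},\dots,\sqrt[p]{b_{r-d+1}})$. Apply Theorem \ref{main}.
\end{proof}

\begin{rem}
For a cyclic group and a simple inseparable extension, Corollary \ref{splitting} gives the common splitting fields of \cite[Theorem 4.7 and Corollary 4.8]{CFM}. For a single algebra it gives the theorems of Hood and Saltman quoted in the introduction. Corollary \ref{subfields} shows, for instance, that a central division algebra of any degree with a noncentral element whose $p$th power is central contains a cyclic extension of degree $p$ of its center.
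\end{rem}

\begin{rem}
Theorem \ref{main} fails for infinite families, by \cite[Remark 4.10]{CFM}. The roles of $K$ and $L$ cannot be exchanged either. Two algebras of degree $p$ may share a cyclic subfield and no inseparable one \cite{Chapman}, and there are abelian crossed product division $p$-algebras that contain no proper purely inseparable extension of the center \cite{AmitsurSaltman}.
\end{rem}

\section{Torsors in Characteristic 2}

In this section $p=2$. We show that a torsor under a reductive group which is split by an inseparable quadratic extension comes from a subgroup covered by Propositions \ref{tori} and \ref{norms}.

Let $k'=k(y)$ with $y^2\in k\setminus k^2$, and let $H\subset\operatorname{GL}_N$ be a smooth closed $k$-subgroup. Its Lie algebra $\fh\subset M_N(k)$ is closed under squaring. For a commutative $k$-algebra $R$, put $R'=R\otimes_kk'$, and let $\partial$ be the $R$-derivation of $R'$ with $\partial(1\otimes y)=1$. Then $\partial^2=0$, and the kernel and the image of $\partial$ are both equal to $R$. For $g\in H(R')$, the logarithmic derivative $\delta(g)=\partial(g)g^{-1}$ lies in $\fh\otimes R'$, and
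\begin{equation}\label{cocycle}
\delta(hg)=\delta(h)+h\delta(g)h^{-1}.
\end{equation}
In particular, $\delta(g)=\delta(g_1)$ if and only if $g^{-1}g_1\in H(R)$. Applying $\partial$ to $\partial g=\delta(g)g$ gives $\partial\delta(g)=\delta(g)^2$.

Call $\xi\in\fh\otimes k'$ \emph{flat} if $\partial\xi=\xi^2$. For such $\xi$, let $X^H_\xi$ be the closed subscheme of the Weil restriction $R_{k'/k}(H_{k'})$ given by
$$X^H_\xi(R)=\{g\in H(R'):\delta(g)=\xi\}.$$
The group $H$ acts on it by right multiplication. The next lemma is a special case of Cartier's descent (compare \cite[Theorem 5.1]{Katz}). We include the short proof.

\begin{lem}\label{cartier}
\
\begin{enumerate}
\item For flat $\xi$, the scheme $X^H_\xi$ is an $H$-torsor with a $k'$-point.
\item Every $H$-torsor with a $k'$-point is isomorphic to some $X^H_\xi$.
\item For flat $\xi$ and $h\in H(k')$, the element $h*\xi=\delta(h)+h\xi h^{-1}$ is flat, and $X^H_{h*\xi}\cong X^H_\xi$.
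\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $H(R)$ acts simply transitively on $X^H_\xi(R)$ whenever this set is nonempty. So it suffices to find a point over $R=k'$. Here $R'=R[\varepsilon]$, where $\varepsilon=1\otimes y+y\otimes1$ satisfies $\varepsilon^2=0$ and $\partial\varepsilon=1$. For $z\in k'$ we have $1\otimes z=z\otimes1+\varepsilon(\partial z\otimes1)$. Let $\xi_0$ denote $\xi$ viewed in $\fh\otimes R$. By flatness, the equation to be solved is $\delta(g)=\xi_0+\varepsilon\xi_0^2$. The element $g=1+\varepsilon\xi_0\in H(R[\varepsilon])$ is a solution, since $\partial g=\xi_0$ and $g^{-1}=g$.

(2) Let $X$ be a right $H$-torsor and $x\in X(k')$. Choose $x_0\in X(k_\sep)$ and write $x_0=xg$ with $g\in H(k'_\sep)$. For $\sigma\in\Gamma_k$ we have $\sigma(x_0)=x_0a_\sigma$ with $a_\sigma\in H(k_\sep)$, and so $\sigma(g)=ga_\sigma$. Thus $\xi=\delta(g)$ is fixed by $\Gamma_k$, and is a flat element of $\fh\otimes k'$. The points $x_0\in X(k_\sep)$ and $g\in X^H_\xi(k_\sep)$ define the same cocycle $(a_\sigma)$, so the two torsors are isomorphic.

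(3) For $g\in X^H_\xi(k_\sep)$ we have $h*\xi=\delta(hg)$ by \eqref{cocycle}, so $h*\xi$ is flat. Left multiplication by $h$ is the required isomorphism.
\end{proof}

\begin{lem}\label{nonnilpotent}
Suppose that $H$ is connected reductive and that some root of $H_{k_\sep}$ has nonzero differential. Then for every $\xi\in\fh\otimes k'$ there is $h\in H(k')$ such that $\ad(\delta(h)+h\xi h^{-1})$ is not nilpotent on $\fh\otimes k'$.
\end{lem}

\begin{proof}
Let $T\subset H$ be a maximal $k$-torus, with Lie algebra $\mathfrak{t}$. By hypothesis, $\ad(v)$ is not nilpotent for some $v\in\mathfrak{t}\otimes k_\sep$. So some non-leading coefficient $D$ of the characteristic polynomial of $\ad$ does not vanish identically on $\mathfrak{t}$. Note that $D$ is a homogeneous polynomial on $\fh$. Take $\psi\colon R_{E/k}\Gm\to T$ as in \eqref{resolution}. Since $d\psi\colon E\to\mathfrak{t}$ is surjective and $k$ is infinite, there is $e\in E$ with $D(d\psi(e))\neq0$.

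Let $\lambda,\mu$ be coordinates on $\mathbb{A}^2_{k'}$, and put $z=1+\lambda(y+\mu)e$. On the open subset of $\mathbb{A}^2_{k'}$ where $z$ is invertible, consider the regular function
$$\Phi(\lambda,\mu)=D\big(d\psi(\lambda ez^{-1})+\psi(z)\,\xi\,\psi(z)^{-1}\big).$$
On the line $\mu=y$ we have $z=1$, and $\Phi(\lambda,y)=D(\lambda\,d\psi(e)+\xi)$. This is a polynomial in $\lambda$ with leading coefficient $D(d\psi(e))\neq0$. So $\Phi$ is not identically zero. As $k$ is infinite, there are $\lambda,\mu\in k$ such that $z$ is invertible and $\Phi(\lambda,\mu)\neq0$. For these values $\partial z=\lambda e$, so $h=\psi(z)\in T(k')$ satisfies $\delta(h)=d\psi(\lambda ez^{-1})$. Hence $D(\delta(h)+h\xi h^{-1})=\Phi(\lambda,\mu)\neq0$.
\end{proof}

\begin{prop}\label{reduction}
Let $H$ be a connected reductive $k$-group and $X$ an $H$-torsor with a $k'$-point. Then there are a closed subgroup
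$$C\cong S\times\prod_iR_{k_i/k}\SL_1(B_i)$$
of $H$ and a $C$-torsor $Y\subset X$ with a $k'$-point. Here $S$ is a $k$-torus, the $k_i/k$ are finite separable extensions, and $B_i$ is a quaternion $k_i$-algebra.
\end{prop}

\begin{proof}
We use induction on $\dim H$. Suppose first that some root has nonzero differential. By Lemmas \ref{cartier} and \ref{nonnilpotent}, we may take $X=X^H_\xi$ with $\xi$ flat and $\ad(\xi)$ not nilpotent. The matrix $\xi^2=\partial\xi$ has its entries in $k$. So for large $j$, the matrix $s=\xi^{2^j}$ is a semisimple element of $\fh$ defined over $k$, and $\ad(s)=\ad(\xi)^{2^j}\neq0$. The identity component $H_1$ of the centralizer of $s$ in $H$ is a reductive $k$-subgroup with Lie algebra $\fh_1=\ker\ad(s)$ \cite[9.1 and 13.19]{Borel}. Thus $\dim H_1<\dim H$. Since $\xi$ commutes with $s$, it is a flat element of $\fh_1\otimes k'$. By Lemma \ref{cartier}(1), $X^{H_1}_\xi\subset X^H_\xi$ is an $H_1$-torsor with a $k'$-point, and the induction hypothesis applies to it.

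Suppose now that all roots have zero differential, that is, they are all divisible by $2$ in the character lattice of a maximal torus of $H_{k_\sep}$. We show that $C=H$ has the required form. For nonproportional roots $\beta$ and $\gamma$, the integers $\langle\beta,\gamma^\vee\rangle$ and $\langle\gamma,\beta^\vee\rangle$ are even and their product lies in $\{0,1,2,3\}$. So $\beta$ and $\gamma$ are orthogonal. The roots are therefore $\pm\beta_1,\dots,\pm\beta_a$, where $\langle\beta_i/2,\beta_j^\vee\rangle$ is $1$ for $i=j$ and $0$ otherwise. Consequently the cocharacter lattice is the direct sum of the $\mathbb{Z}\beta_i^\vee$ and of $\bigcap_i\ker\beta_i$. This is the root datum of a product of $\SL_2^a$ with a torus. Hence $H$ is the direct product of its radical $S$ and its derived group, and the latter is simply connected with all components of type $A_1$. Such a group is a product of groups $R_{k_i/k}\SL_1(B_i)$ \cite[26.8 and 26.9]{KMRT}.
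\end{proof}

Below, a quadratic form is called nonsingular if its polar form is nondegenerate, and $i_W$ denotes the Witt index.

\begin{thm}\label{maintwo}
Suppose $p=2$. Then Theorem \ref{main} remains true if one is also given finitely many objects of the following kinds:
\begin{itemize}
\item[e.] torsors $X$ with $X(K)\neq\emptyset$ under smooth affine $F$-groups whose identity components are reductive;
\item[f.] nonsingular quadratic forms $\varphi$ over $F$;
\end{itemize}
and one also requires that $X(L)\neq\emptyset$ and $i_W(\varphi_L)\geq i_W(\varphi_K)$ for all of them.
\end{thm}

\begin{proof}
By Lemma \ref{formal}(1) and Theorem \ref{general}, it suffices to show that the new conditions are controlled. Let $k/F$ be finite, and let $k'/k$ be an inseparable quadratic extension satisfying the condition in question.

Let $X$ be a torsor under $H$. The quotient $X_k/H_k^\circ$ is finite \'etale over $k$, so the image in it of a $k'$-point of $X$ is a $k$-point. The fiber over this point is an $H_k^\circ$-torsor with a $k'$-point. Applying Proposition \ref{reduction} to this fiber gives a $C$-torsor $Y\subset X_k$ with a $k'$-point. By \cite[29.4 and 29.6]{KMRT}, the torsor $Y$ is described by a class $\eta\in\HH^1(k,S)$ and elements $c_i\in k_i^\times$. It has a point over an extension $\ell/k$ if and only if $\eta_\ell=0$ and each $c_i$ is a reduced norm of $B_i$ over every factor of $k_i\otimes_k\ell$. By Propositions \ref{tori} and \ref{norms} and Lemma \ref{formal}, this is a controlled condition over $k$. Since $Y\subset X_k$, a control for it at $k'/k$ is also a control for the existence of a point on $X$.

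Now consider $\varphi$. By \cite{Hoffmann}, the extension $k'/k$ is excellent, which means that the anisotropic part of $\varphi_{k'}$ is defined over $k$. So there is a nonsingular form $\varphi'$ over $k$ with $\varphi'_{k'}\cong\varphi_{k'}$ and $i_W(\varphi')=i_W(\varphi_{k'})$. The isometries from $\varphi_k$ to $\varphi'$ form a torsor under $\operatorname{O}(\varphi_k)$, which is smooth with reductive identity component. This torsor has a $k'$-point. The previous paragraph, with base field $k$, gives a control at $k'/k$ for the condition $\varphi_\ell\cong\varphi'_\ell$. This condition implies $i_W(\varphi_\ell)\geq i_W(\varphi_{k'})$, as required.
\end{proof}

The proof of Proposition \ref{reduction} relies on the identity $\partial\xi=\xi^2$, which is special to characteristic $2$. For odd $p$, Theorem \ref{main} covers torsors under tori, under $\SL_1(B)$ and under $\operatorname{PGL}_1(B)$. We do not know the answer in general.

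\begin{ques}
Does Theorem \ref{maintwo} hold for torsors under all reductive groups when $p$ is odd?
\end{ques}

\section{Where Replacement Fails}

We finish by showing that, for every $p$, a torsor under a smooth connected unipotent group can be split by a purely inseparable extension and by no Galois $p$-extension. In particular, reductivity cannot be dropped from Theorem \ref{maintwo}.

Let $F=\mathbb{F}_p(s,t,c)$ be a rational function field in three variables, let $q=p^2$, and put
$$\phi(x,y)=x+sx^q+ty^q.$$
Let $V\subset\mathbb{G}_a^2$ be the kernel of $\phi$. Over an algebraic closure, the substitution $w=s^{1/q}x+t^{1/q}y$ turns its equation into $x+w^q=0$, so $V$ is a form of $\mathbb{G}_a$. Let $X$ be the $V$-torsor $\phi(x,y)=c$. It has a point with $x=0$ over the purely inseparable extension $F(\sqrt[q]{c/t})$.

\begin{claim}
We have $V(F)=0$ and $X(F)=\emptyset$.
\end{claim}

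\begin{proof}
Let $(x,y)\in V(F)$. Differentiating with respect to $s$ gives $x'=-x^q$. Write $x=a/d$ with coprime $a,d\in\mathbb{F}_p(t,c)[s]$ and $d$ monic. Then $(a'd-ad')d^{q-2}=-a^q$. As $q>2$, this forces $d=1$. Comparing degrees in $a'=-a^q$ gives $a=0$. So $x=0$, and then $y=0$.

Now let $x,y\in F$, not both zero, and let $e$ be the larger of their degrees in $c$. Since $-s/t$ is not a $q$th power in $\mathbb{F}_p(s,t)$, the element $sx^q+ty^q$ has degree $qe$. So $\phi(x,y)$ has degree $qe$ if $e>0$, and degree at most $0$ otherwise. In neither case is it equal to $c$.
\end{proof}

Let $L/F$ be a finite Galois extension whose group $G$ is a $p$-group. Then $V(L)$ is an $\mathbb{F}_p[G]$-module with $V(L)^G=V(F)=0$, and so $V(L)=0$. Hence $X(L)$ has at most one element. Such an element would be fixed by $G$ and would lie in $X(F)$. Therefore $X(L)=\emptyset$.

\end{document}
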